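\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp stability of smooth transonic spiral flows]{Smooth transonic spiral flows in a concentric cylinder: the sharp range of boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transonic flows, structural stability, helical symmetry, symmetrizer, elliptic-hyperbolic mixed.}
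\subjclass[2020]{35M32, 35Q31, 76H05, 76N10.}

\begin{abstract}
We study three-dimensional perturbations of smooth cylindrically symmetric transonic Euler flows between two infinite coaxial cylinders. We find an explicit condition on the quantity prescribed at the supersonic cylinder which is necessary and sufficient for structural stability without loss of derivatives. The background flow may move inward or outward and may have an axial velocity. The perturbations need no symmetry, axial periodicity or decay, and lie in uniformly local $H^s$ spaces with $s>5/2$. For helical perturbations $s>2$ suffices, so the problem of Ke and Weng is solvable with their $C^{2,\alpha}$ data for every step. Their H\"older estimate, however, fails by at least one sixth of a derivative above their critical step.
\end{abstract}
\maketitle

\section{Introduction and main results}

The aim of this paper is to decide which boundary conditions on the supersonic side make a smooth transonic spiral flow structurally stable. The gas fills $\Omega=\{x\in\R^3: r_0<\sqrt{x_1^2+x_2^2}<r_1\}$, where $r_0>0$, and obeys the steady Euler system
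\begin{equation}\label{euler}
\operatorname{div}(\rho{\bf u})=0,\qquad \operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\qquad \operatorname{div}(\rho B{\bf u})=0 .
\end{equation}
The pressure is $p=A\rho^\gamma$ with $\gamma>1$, where $A>0$ is a function of the entropy. The sound speed and the Bernoulli function are given by $c^2=\gamma p/\rho$ and $B=\frac12|{\bf u}|^2+\frac{c^2}{\gamma-1}$.

In cylindrical coordinates $(r,\theta,z)$, write ${\bf u}=U_1{\bf e}_r+U_2{\bf e}_\theta+U_3{\bf e}_z$ and $\mathcal D=U_1\p_r+\frac{U_2}{r}\p_\theta+U_3\p_z$. For Lipschitz flows without vacuum, \eqref{euler} becomes
\begin{equation}\label{cyl}
\begin{cases}
\p_r(r\rho U_1)+\p_\theta(\rho U_2)+\p_z(r\rho U_3)=0,\\
\mathcal DU_1+\frac1\rho\p_rp-\frac{U_2^2}{r}=0,\\
\mathcal D(rU_2)+\frac1\rho\p_\theta p=0,\qquad \mathcal DU_3+\frac1\rho\p_zp=0,\\
\mathcal DA=0 .
\end{cases}
\end{equation}
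We take $\U=(U_1,U_2,U_3,A,B)$ as the unknown and put $M_i=U_i/c$, ${\bf M}=(M_1,M_2,M_3)$.

A \emph{background flow} is a smooth solution $\bar\U(r)$ on $[r_0,r_1]$ of the form
\begin{equation}\label{bg1}
r\bar\rho\bar U_1=\kappa_1\ne0,\qquad r\bar U_2=\kappa_2\neq0,\qquad \bar U_3=\kappa_3,
\end{equation}
with $\kappa_1,\kappa_2,\kappa_3,\bar A,\bar B$ constant, such that
\begin{equation}\label{bg2}
\bar M_1^2<1\ \text{ on }[r_0,r_1],\qquad |\bar{\bf M}(r_1)|<1<|\bar{\bf M}(r_0)| .
\end{equation}
For $\kappa_3=0$ these are the transonic spiral flows of \cite[Section 104]{CF} and \cite{WXY1}. Adding a constant axial velocity to a planar solution gives again a solution. A background flow has exactly one sonic cylinder $r=r_c$, see Proposition \ref{mono}. If $\kappa_1<0$, the gas enters at $r_e:=r_1$ and accelerates. If $\kappa_1>0$, it enters at $r_e:=r_0$ and decelerates.

Let $\Psi(\U)$ be any smooth real function defined near $\bar\U(r_0)$. We prescribe
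\begin{equation}\label{bc}
\begin{cases}
\Psi(\U)=\Psi(\bar\U)+g_1&\text{on } r=r_0,\\
U_2=\bar U_2+g_2,\quad U_3=\bar U_3+g_3&\text{on } r=r_1,\\
A=\bar A+g_4,\quad B=\bar B+g_5&\text{on the entrance } r=r_e ,
\end{cases}
\end{equation}
where $g=(g_1,\dots,g_5)$ is a function of $y=(\theta,z)$ which is $2\pi$-periodic in $\theta$. With all background quantities evaluated at $r_0$, set
\[
l_i=\frac{\p\Psi}{\p U_i}(\bar\U)\quad(i=1,2,3),\qquad \tau_j=l_j+\frac{\bar M_1\bar M_j}{1-\bar M_1^2}\,l_1\quad(j=2,3).
\]
The condition which decides stability is
\begin{equation}\label{cone}
l_1\ne0\qquad\text{and}\qquad (\bar M_2l_3-\bar M_3l_2)^2<(1-\bar M_1^2)(\tau_2^2+\tau_3^2).
\end{equation}
It holds when $\Psi$ is the radial velocity, the pressure, the density, the speed or the Mach number. It fails for the radial mass flux $\rho U_1$, for which $\tau_2=\tau_3=0$.

We regard flows as functions on $\D=(r_0,r_1)\times\R^2$ and use uniformly local Sobolev norms, as in \cite{Kato}. Fix $0\le\chi\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\Z^2}\chi(\cdot-j)=1$. For real $s\geq0$ let
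\begin{gather*}
|g|_s=\sup_{y'\in\R^2}\|\chi(\cdot-y')g\|_{H^s(\R^2)},\qquad \|V\|_s=\sup_{y'\in\R^2}\|\chi(\cdot-y')V\|_{H^s(\D)},\\
[V]_s=\|V\|_s+|V(r_0)|_s+|V(r_1)|_s .
\end{gather*}
Data or flows are \emph{helical with step} $\sigma>0$ if they depend on $y$ only through $\eta=\frac{\sigma}{2\pi}\theta+z\in\mathbb T_\sigma=\R/\sigma\Z$.

\begin{theorem}\label{main}
Let $\bar\U$ be a background flow, let $\Psi$ satisfy \eqref{cone}, and let $s>5/2$. There are $\ve_0,\delta_0,C>0$, depending only on the background flow, $\Psi$ and $s$, such that for $|g|_s\le\ve_0$ the problem \eqref{cyl}, \eqref{bc} has a $C^1$ solution with
\begin{equation}\label{est}
[\U-\bar\U]_s\le C|g|_s .
\end{equation}
This is the only solution with $\|\U-\bar\U\|_{W^{1,\infty}}\le\delta_0$, and it is invariant under every translation in $y$ which leaves $g$ invariant. Its sonic points form a graph $r=\mathfrak s(y)$ with $\|\mathfrak s-r_c\|_{C^1}\le C|g|_s$.

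For helical data of any step $\sigma>0$ the same holds for every $s>2$, with constants independent of $\sigma$.
\end{theorem}

These flows are in general rotational, since the radial vorticity on $r=r_1$ is $r_1^{-1}\p_\theta g_3-\p_zg_2$.

Ke and Weng \cite{KW} considered the case $\kappa_1<0$, $\kappa_3=0$ with the helical conditions
\begin{equation}\label{hbc}
\begin{cases}
U_1=\bar U_1+\ve q_1(\eta)&\text{on }r=r_0,\\
rU_2-\frac{\sigma}{2\pi}U_3=\kappa_2+\ve q_c(\eta),\quad U_3=\ve q_3(\eta)&\text{on }r=r_1,\\
A=\bar A+\ve\widetilde A_1(\eta),\quad B=\bar B+\ve\widetilde B_1(\eta)&\text{on }r=r_1 .
\end{cases}
\end{equation}
For $C^{2,\alpha}$ data with $\int_0^\sigma q_3\,d\eta=0$ they obtained a solution with $\|\U-\bar\U\|_{C^{2,\alpha}}\le C\ve$, provided that
\[
\sigma<\sigma_*:=2\pi r_0\bigg(\frac{1-\bar M_1^2(r_0)}{|\bar{\bf M}(r_0)|^2-1}\bigg)^{1/2}.
\]
(The minimum in \cite[(1.11)]{KW} is to be taken over the supersonic radii, and it is attained at $r_0$.) For existence and uniqueness, both restrictions can be dropped without strengthening the regularity of the data.

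\begin{corollary}\label{hel}
Let $\kappa_1<0$, $\kappa_3=0$, $0<\alpha<1$ and $2<s<2+\alpha$. Let $\sigma>0$ be arbitrary and $q_1,q_c,q_3,\widetilde A_1,\widetilde B_1\in C^{2,\alpha}(\mathbb T_\sigma)$. For all small $\ve>0$ the problem \eqref{cyl}, \eqref{hbc} has a helical transonic $C^1$ solution $\U^\ve$, unique in a $W^{1,\infty}$ neighborhood of $\bar\U$, and $[\U^\ve-\bar\U]_s\le C\ve$.
\end{corollary}

The second theorem shows that \eqref{cone} is necessary, that the tangential velocity cannot be prescribed on the supersonic cylinder together with $A$ and $B$, and that $\sigma_*$ is a true threshold for H\"older estimates.

\begin{theorem}\label{sharp}
Let $\bar\U$ be a background flow.
\begin{enumerate}[(i)]
\item Suppose that \eqref{cone} fails, and let $s>5/2$. There are no $\ve_0,C>0$ such that \eqref{cyl}, \eqref{bc} has a solution with $\|\U-\bar\U\|_s\le C|g|_s$ for every smooth $g$ with $|g|_s\le\ve_0$.
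\item Let $s\ge0$. There are no $\ve_0,C>0$ such that, for every smooth $g=(g_2,\dots,g_5)$ with $|g|_s\le\ve_0$, the system \eqref{cyl} has a solution with
\[
(U_2,U_3,A,B)=(\bar U_2,\bar U_3,\bar A,\bar B)+g\ \text{ on }r=r_0,\qquad\|\U-\bar\U\|_{W^{1,\infty}}\le C|g|_s .
\]
No condition on $r=r_1$ is imposed here.
\item In Corollary \ref{hel}, let $\sigma>\sigma_*$. There is $q_1\in C^{2,\alpha}(\mathbb T_\sigma)$ such that, with the other data equal to zero,
\[
\lim_{\ve\to0}\ve^{-1}\|\U^\ve-\bar\U\|_{C^t}=\infty\qquad\text{for every non-integer }t>2+\alpha-\tfrac16 .
\]
Here the H\"older norm of order $t$ is allowed to be infinite.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i) and (ii) the axial period of the data is not fixed. Part (i) does not exclude solvability with a loss of derivatives. We do not decide whether the $C^{2,\alpha}$ estimate holds at $\sigma=\sigma_*$, although existence there is covered by Corollary \ref{hel}.
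\end{remark}

We now describe earlier work. Smooth transonic flows were constructed in de Laval nozzles by Wang and Xin \cite{WaX}, and in three dimensions with an external force by Weng and Xin \cite{WeX}. The stability of spiral flows was studied by Weng, Xin and Yuan \cite{WXY2} for axisymmetric and for planar perturbations. In the planar case they prescribe $U_1-l_0U_2$ on $r=r_0$, with $l_0$ outside an interval centered at $\bar M_1\bar M_2/(1-\bar M_1^2)$, and they assume $(3-\gamma)|\bar{\bf M}(r_0)|^2<4$. Condition \eqref{cone} excludes only the center of that interval. The helical result \cite{KW} uses the deformation-curl decomposition and elliptic theory, and $\sigma<\sigma_*$ is its ellipticity condition.

The closest result is the recent paper of Weng and Yang \cite{WY}. For $\kappa_1<0$ and $\kappa_3=0$ they prove stability under three-dimensional $H^4$ perturbations which are periodic in $z$. By uniqueness, this already gives helical flows of every step for $H^4$ data. On $r=r_0$ they prescribe either the pressure or $U_1+l_2U_2+l_3U_3$, with $(l_2,l_3)$ in the ellipse
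\begin{equation}\label{ell}
(1-\bar M_1^2)\big\{|\bar{\bf M}|^{-2}(\bar M_1l_2-\bar M_2)^2+l_3^2\big\}<1 .
\end{equation}
They also show that stability fails for a suitably chosen inner radius and coefficient $l_2$. In their setting \eqref{cone} reads
\[
(|\bar{\bf M}|^2-1)\,l_3^2<(1-\bar M_1^2)\Big(l_2+\frac{\bar M_1\bar M_2}{1-\bar M_1^2}\Big)^2 .
\]
This is an unbounded double cone, and \eqref{ell} is inscribed in one of its halves. Theorems \ref{main} and \ref{sharp}(i) identify the cone as the exact range of stability, for every inner radius. They also allow axial velocity, non-periodic data and lower regularity.

Rotational perturbations of outward flows are left open in \cite{WXY2} and in \cite[Remark 1.3]{WY}. Theorem \ref{main} shows that these flows are stable when the velocity conditions are placed as in \cite{WXY2} and $A,B$ are given at the supersonic entrance. Theorem \ref{sharp}(ii) shows that they are not stable when all four entrance conditions of \cite{WY} are moved to that entrance.

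As in \cite{WY}, we estimate the whole first order system together with its traces, add multiples of the transported quantities to the energy, and deduce nonlinear instability from the linearized problem. The main difference is the multiplier. We choose unknowns in which the background is a constant vector, and separate the acoustic and the transported modes at each tangential frequency. The acoustic block then has a conserved indefinite quadratic form. Any multiple of it can be added to the energy without changing the interior term of that block, and a large multiple gives the right sign on $r=r_0$ exactly under \eqref{cone}. The resulting multiplier is a singular integral operator. Symmetrizers of this kind go back to Friedrichs and Lax \cite{FL} and Kreiss \cite{Kr}, and the duality argument for existence is that of Friedrichs \cite{Fr}.

Section 2 contains the monotonicity properties of the background flow. In Section 3 we construct the symmetrizer and prove Theorem \ref{main} and Corollary \ref{hel}. Theorem \ref{sharp} is proved in Section 4. Throughout, $C$ and $c_0$ are positive constants which may change from line to line.

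\section{Monotonicity properties of the background flow}

For a radius $r$, a state with $0<M_1^2<1$ and a frequency $\xi\in\R^2$ dual to $y$, define
\begin{equation}\label{defs}
\begin{gathered}
\beta=1-M_1^2,\qquad \zeta=(\xi_1/r,\xi_2),\qquad \nu=M_2\zeta_1+M_3\zeta_2,\qquad f=\frac{M_1\nu}{\beta},\\
E=\frac1{\rho^2\beta},\qquad K=r^2\Big(\frac{\nu^2}{\beta}-|\zeta|^2\Big),\qquad a=\frac\rho rE,\qquad b=\frac\rho rK .
\end{gathered}
\end{equation}
As a quadratic form in $\zeta$, $K$ has the eigenvalues $-r^2$ and $r^2(|{\bf M}|^2-1)/\beta$. It is therefore negative definite at subsonic states and has signature $(1,1)$ at supersonic states. A bar denotes evaluation at the background flow.

\begin{proposition}\label{mono}
The background flow is real analytic. On $[r_0,r_1]$,
\[
(|\bar{\bf M}|^2)'<0,\qquad \bar E'<0,\qquad \p_r\bar K(r,\xi)<0\quad(\xi\ne0).
\]
\end{proposition}

\begin{proof}
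We omit the bars and put $D=c^2-U_1^2>0$. Differentiating \eqref{bg1} and the Bernoulli relation gives
\[
\frac{r\rho'}{\rho}=\frac{U_1^2+U_2^2}{D}>0,\qquad r(U_1^2)'=-2U_1^2\Big(1+\frac{r\rho'}\rho\Big)\le-2U_1^2,\qquad r(U_2^2)'=-2U_2^2 .
\]
The first relation is an analytic differential equation for $\rho$, so the flow is analytic. Moreover,
\[
r(c^2)'=-\tfrac{\gamma-1}2\,r(U_1^2+U_2^2)'\ge(\gamma-1)(U_1^2+U_2^2).
\]
Hence $(M_1^2)'<0$, $(|{\bf M}|^2)'<0$ and $E'<0$. We also obtain
\[
2D+rD'\ge2c^2+(\gamma-1)(U_1^2+U_2^2).
\]
The right side is the constant $(\gamma-1)(2B-\kappa_3^2)$. Evaluating it at the subsonic radius $r_1$ yields
\begin{equation}\label{Dineq}
2D+rD'\geq2c^2(r_1)>2\kappa_3^2 .
\end{equation}
Let $\Xi=\kappa_2\xi_1/r+\kappa_3r\xi_2$. Then $K=\Xi^2/D-\xi_1^2-r^2\xi_2^2$ and $r\p_r\Xi=2\kappa_3r\xi_2-\Xi$, so that
\[
r\p_rK=-2\Big(r\xi_2-\frac{\kappa_3\Xi}{D}\Big)^2-(2D+rD'-2\kappa_3^2)\frac{\Xi^2}{D^2}.
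\]
By \eqref{Dineq} this is negative unless $\Xi=\xi_2=0$. Since $\kappa_2\ne0$, that happens only for $\xi=0$.
\end{proof}

We next interpret \eqref{cone} in terms of the linear form $\tau(\xi)=\tau_2\xi_1/r_0+\tau_3\xi_2$.

\begin{lemma}\label{conelem}
The second condition in \eqref{cone} is equivalent to
\begin{equation}\label{cone2}
\bar K(r_0,\xi)<0\quad\text{for all }\xi\ne0\text{ with }\tau(\xi)=0 .
\end{equation}
If it fails, the open cone $\{\xi:\tau(\xi)^2<\epsilon\bar K(r_0,\xi)\}$ is nonempty for every $\epsilon>0$.
\end{lemma}

\begin{proof}
If $\tau_2=\tau_3=0$, both conditions are false. Otherwise $\tau(\xi)=0$ means that $\zeta$ is a multiple of $(\tau_3,-\tau_2)$. For this vector $\nu=\bar M_2l_3-\bar M_3l_2$, which proves the equivalence.

Suppose that $\xi^0\ne0$, $\tau(\xi^0)=0$ and $\bar K(r_0,\xi^0)\ge0$. If $\bar K(r_0,\xi^0)>0$, then $\xi^0$ lies in the cone. If not, move from $\xi^0$ in the direction of the nonzero vector $\nabla_\xi\bar K(r_0,\xi^0)$. Then $\bar K$ grows to first order, while $\tau^2$ vanishes to second order.
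\end{proof}

\section{Smooth three-dimensional transonic flows with small vorticity}

This section contains the proof of Theorem \ref{main}. Condition \eqref{cone} is assumed from Proposition \ref{symm} on.

\subsection{An equivalent system}
We use the unknown
\[
W=(m,w,A,B),\qquad m=r\rho U_1,\qquad w=(rU_2,U_3).
\]
The background becomes the \emph{constant} vector $\bar W=(\kappa_1,\kappa_2,\kappa_3,\bar A,\bar B)$. Since $\p m/\p U_1=r\rho\beta>0$, the map $\U\mapsto W$ is a diffeomorphism near $\bar\U(r)$ which depends smoothly on $r$. Thus $p$, $\rho$, $U_i$ and ${\bf d}=(U_2/(rU_1),U_3/U_1)$ are smooth functions of $(r,W)$ for $W$ near $\bar W$.

\begin{lemma}[Equivalence]\label{equiv}
For Lipschitz flows uniformly close to $\bar\U$, the system \eqref{cyl} is equivalent to
\begin{equation}\label{sys0}
\begin{cases}
\p_rm+\operatorname{div}_y(m{\bf d})=0,\\
(\p_r+{\bf d}\cdot\nabla_y)w+\frac1{\rho U_1}\nabla_yp=0,\\
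(\p_r+{\bf d}\cdot\nabla_y)A=(\p_r+{\bf d}\cdot\nabla_y)B=0 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal D=U_1(\p_r+{\bf d}\cdot\nabla_y)$, so the only change is that $\mathcal DB=0$ replaces the radial momentum equation. If $F_1,F_2,F_3$ are the left sides of the three momentum equations in \eqref{cyl}, then
\[
\mathcal DB=U_1F_1+\frac{U_2}rF_2+U_3F_3+\frac{\rho^{\gamma-1}}{\gamma-1}\mathcal DA .
\]
The claim follows because $U_1\ne0$.
\end{proof}

For $V=W-\bar W$, the problem now takes the form
\begin{equation}\label{sys}
\p_rV+\sum_{k=1}^2\A_k(r,\bar W+V)\p_kV=0,\qquad \B V=g-\big(\Psi_2(V(r_0)),0,0,0,0\big),
\end{equation}
where $\p_k=\p_{y_k}$, the $\A_k$ are smooth real matrices, and
\[
\B V=\big(\dot\Psi V(r_0),\ r_1^{-1}V_2(r_1),\ V_3(r_1),\ V_4(r_e),\ V_5(r_e)\big).
\]
Here $\dot\Psi$ is the differential at $\bar W$ of $\Psi$, regarded as a function of $W$ on $r=r_0$. The remainder $\Psi_2$ is smooth and vanishes to second order at $0$. Note that the system has no term of order zero. For $i=0,1$, let $\N_i\subset\R^5$ be the common kernel of those components of $\B$ which are evaluated at $r_i$.

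Put $\A(r,W,\xi)=\sum_k\xi_k\A_k(r,W)$. For $|\xi|=1$ we describe a vector $V=(\dot m,\dot w,\dot A,\dot B)$ by the orthogonal coordinates
\[
X=(\dot m,\ \xi\cdot\dot w),\qquad Y=(\xi^\perp\cdot\dot w,\ \dot A,\ \dot B),\qquad \xi^\perp=(-\xi_2,\xi_1).
\]
They do not depend on $r$ or $W$.

\begin{lemma}\label{block}
Let $|\xi|=1$ and $\lambda={\bf d}\cdot\xi$. In the coordinates $(X,Y)$,
\begin{equation}\label{blockeq}
\A=\begin{pmatrix}P&P_1\\0&\lambda I_3\end{pmatrix},\qquad P=-\begin{pmatrix}f&b\\a&f\end{pmatrix},
\end{equation}
where $P_1$ is a smooth $2\times3$ matrix, and $P-\lambda I_2$ is invertible. Moreover,
\begin{equation}\label{linbc}
\dot\Psi V=l_1\bar a(r_0)X_1+\tau(\xi)X_2\qquad\text{if }Y=0 .
\end{equation}
\end{lemma}

\begin{proof}
A dot denotes the derivative in the direction $V$ at fixed $r$. The $w$-component of $\A V$ is $\lambda\dot w+\xi\dot p/(\rho U_1)$, and the last two components are $\lambda\dot A$, $\lambda\dot B$. This gives the second row of \eqref{blockeq}.

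Now let $Y=0$. Then $(\dot U_2,\dot U_3)=X_2\zeta$, and the Bernoulli relation gives
\[
\dot p=c^2\dot\rho=-\rho c\,(M_1\dot U_1+\nu X_2).
\]
Hence $X_1=r\rho(\beta\dot U_1-M_1\nu X_2)$, that is, $\dot U_1=aX_1+fX_2$. This proves \eqref{linbc}. Since $\lambda=\nu/M_1$, the $X_2$-component of $\A V$ is $\lambda X_2+\dot p/(\rho U_1)=-\dot U_1$. The $X_1$-component is the derivative of $m{\bf d}\cdot\xi=r\rho(U_2\zeta_1+U_3\zeta_2)$, namely
\[
r\rho\big((|\zeta|^2-\nu^2)X_2-M_1\nu\dot U_1\big)=-fX_1-bX_2 .
\]
Finally $f+\lambda=\nu/(M_1\beta)$, so $\det(P-\lambda I_2)=(f+\lambda)^2-ab=(\lambda^2+|\zeta|^2)/\beta>0$.
\end{proof}

\subsection{The symmetrizer}
We shall use the following compactness principle, a form of Finsler's lemma.
\begin{itemize}
\item[(F)] If $h_0,h_1$ are continuous on a compact set, $h_1\ge0$, and $h_0>0$ wherever $h_1=0$, then $h_0+\mu h_1>0$ everywhere for all large $\mu$.
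\end{itemize}
Indeed, $h_1$ has a positive lower bound on the compact set $\{h_0\le0\}$. For quadratic forms we apply (F) on unit spheres, with $r$ and $\xi$ as additional variables.

\begin{proposition}\label{symm}
Assume \eqref{cone}. There is a smooth, real, symmetric and invertible matrix $S(r,W,\xi)$, defined for $r\in[r_0,r_1]$, $W$ near $\bar W$ and $|\xi|=1$, with the following properties, where $\bar S=S(\cdot,\bar W,\cdot)$.
\begin{enumerate}[(a)]
\item $S\A$ is symmetric.
\item $\p_r\bar S$ is negative definite.
\item $\bar S(r_0,\xi)$ is negative definite on $\N_0$, and $\bar S(r_1,\xi)$ is positive definite on $\N_1$.
\end{enumerate}
The matrix $-S^{-1}$ has the same properties with $\A^t,\N_0^\perp,\N_1^\perp$ in place of $\A,\N_0,\N_1$.
\end{proposition}

\begin{proof}
Put $Z=X+(P-\lambda I_2)^{-1}P_1Y$. By Lemma \ref{block}, $\A$ acts in the coordinates $(Z,Y)$ as $\operatorname{diag}(P,\lambda I_3)$. Let $h(r)=-r$ if $r_e=r_1$, and $h(r)=1/r$ if $r_e=r_0$. In both cases $h'<0$. Define $S$ by the quadratic form
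\begin{equation}\label{Q}
Q=V^tSV=EZ_1^2+KZ_2^2+2\mu_0l_1\tau(\xi)Z_1Z_2-\mu_1rY_1^2+\mu_2h(r)(Y_2^2+Y_3^2),
\end{equation}
where the positive constants $\mu_0,\mu_1,\mu_2$ will be chosen in this order. Since $Eb=Ka$, both $\operatorname{diag}(E,K)P$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)P$ are symmetric. This proves (a). In the rest of the proof $W=\bar W$, and $\p_rQ$ is taken with $V$ fixed.

\emph{Step 1: the subspace $Y=0$.} Here $Z=X$ for every $r$. Hence $\p_rQ=E'X_1^2+\p_rK\,X_2^2$, which is negative definite by Proposition \ref{mono}, whatever the value of $\mu_0$. On $\N_0\cap\{Y=0\}$ we have $X_1=-\tau(\xi)X_2/(l_1a)$ by \eqref{linbc}, so that at $r=r_0$
\[
Q=\Big\{K+\Big(\frac{E}{l_1^2a^2}-\frac{2\mu_0}{a}\Big)\tau(\xi)^2\Big\}X_2^2 .
\]
If $\tau(\xi)=0$, then $K(r,\xi)\le K(r_0,\xi)<0$ for all $r$, by \eqref{cone2} and Proposition \ref{mono}. By (F) we can fix $\mu_0$ so that the expression in braces is negative and
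\begin{equation}\label{det}
EK-\mu_0^2l_1^2\tau(\xi)^2<0\qquad\text{for all }r\in[r_0,r_1],\ |\xi|=1 .
\end{equation}

\emph{Step 2: the subspace $\Sigma=\{Y_2=Y_3=0\}$.} By Step 1 and (F) we can fix $\mu_1$ so that $\p_rQ$ is negative definite on $\Sigma$, and $Q|_{r_0}$ is negative definite on $\N_0\cap\Sigma$. On $\N_1\cap\Sigma$ we have $X_2=0$ and $Y=0$, so $Q|_{r_1}=EX_1^2$ is positive definite there.

\emph{Step 3: the whole space.} Since $h'<0$, (F) gives (b) for large $\mu_2$. If $r_e=r_1$, then $\N_1\subset\Sigma$ and $h(r_0)<0$. If $r_e=r_0$, then $\N_0\subset\Sigma$ and $h(r_1)>0$. In both cases Step 2 and (F) give (c) for large $\mu_2$.

\emph{Step 4: the inverse.} By \eqref{det}, the $Z$-part of \eqref{Q} has signature $(1,1)$. Hence $S$ is invertible, also for $W$ near $\bar W$. The numbers of its positive and negative eigenvalues are $(1,4)$ if $r_e=r_1$ and $(3,2)$ if $r_e=r_0$. In both cases they equal $(\dim\N_1,\dim\N_0)$. At $r=r_i$ the $Q$-orthogonal complement of $\N_i$ is $S^{-1}\N_i^\perp$. By (c) and Sylvester's law of inertia, $Q$ is positive definite on this complement for $i=0$, and negative definite for $i=1$. This is (c) for $-S^{-1}$. Properties (a) and (b) for $-S^{-1}$ follow from $S^{-1}\A^t=\A S^{-1}$ and $\p_r(-\bar S^{-1})=\bar S^{-1}(\p_r\bar S)\bar S^{-1}$.
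\end{proof}

\subsection{The linear problem}
Given a real function $\widetilde V$ which is small in $W^{1,\infty}(\D)$, consider
\begin{equation}\label{lin}
LV:=\p_rV+\sum_{k=1}^2\A_k(r,\bar W+\widetilde V)\p_kV=F\ \text{ in }\D,\qquad \B V=g .
\end{equation}
No periodicity in $\theta$ is assumed in this subsection, and $V$ may be complex valued. We write $L^2H^s$ for $L^2((r_0,r_1);H^s(\R^2))$.

Let $\RR$ be the Fourier multiplier on $\R^2$ with symbol $(\xi_1+i\xi_2)/|\xi|$. It is unitary on $L^2$, and $\RR^{\pm1}$ are linear combinations of the Riesz transforms. Calder\'on's commutator theorem \cite{Cal} gives $\|[\RR^{\pm1},\phi]\p_kv\|_{L^2}\le C\|\nabla\phi\|_{L^\infty}\|v\|_{L^2}$ for Lipschitz $\phi$. Since $\RR$ commutes with $\p_k$, expanding the commutator of a power yields
\begin{equation}\label{cald}
\|[\RR^n,\phi]\p_kv\|_{L^2}\le C|n|\,\|\nabla\phi\|_{L^\infty}\|v\|_{L^2},\qquad n\in\Z .
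\end{equation}

If $V$ and $F$ are square integrable on bounded subsets of $\D$ and $LV=F$ in distributions, then $\p_rV\in L^2H^{-1}_{loc}$. So $V$ has traces in $H^{-1}_{loc}(\R^2)$, and $\B V=g$ is understood in this sense.

\begin{lemma}\label{L2}
There is $\delta_1>0$ such that, if $\|\widetilde V\|_{W^{1,\infty}}\le\delta_1$, then for $F\in L^2(\D)$ and $g\in L^2(\R^2)$ the problem \eqref{lin} has a unique solution $V\in L^2(\D)$, and
\begin{equation}\label{L2est}
\|V\|_{L^2(\D)}+\sum_{i=0,1}\|V(r_i)\|_{L^2(\R^2)}\le C\big(\|F\|_{L^2(\D)}+\|g\|_{L^2(\R^2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\|\widetilde V\|_{W^{1,\infty}}$. Expand $S(r,W,\xi)=\sum_{n\in\Z}S_n(r,W)(\xi_1+i\xi_2)^n$ on $|\xi|=1$. The $C^2$ norms of the $S_n$ decay faster than any power of $|n|$. For each $r$ define operators on functions of $y$ by
\[
T=\sum_nS_n(r,\bar W+\widetilde V)\RR^n,\qquad G=\sum_k\A_k(r,\bar W+\widetilde V)\p_k .
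\]
In the operator norm of $L^2(\R^2)$, $T$ and $\p_rT$ differ by $O(\delta)$ from the Fourier multipliers with symbols $\bar S(r,\xi/|\xi|)$ and $\p_r\bar S(r,\xi/|\xi|)$. Furthermore,
\[
TG+G^*T=\sum_{n,k}(S_n\A_k-\A_k^tS_n)\RR^n\p_k+\sum_{n,k}S_n[\RR^n,\A_k]\p_k-\sum_{n,k}\big(\p_k(\A_k^tS_n)\big)\RR^n .
\]
By Fourier inversion, the first sum is the operator with symbol $i|\xi|(S\A-\A^tS)(r,\bar W+\widetilde V,\xi/|\xi|)$, which is zero by (a). The other two sums have norm $O(\delta)$ by \eqref{cald}, because the coefficients depend on $y$ only through $\widetilde V$.

Let $V\in C_c^\infty(\overline\D)$ and $\mathcal Q(r)=\operatorname{Re}\langle TV,V\rangle$, with the inner product and norm of $L^2(\R^2)$. By (b) and Plancherel's theorem,
\begin{align*}
\mathcal Q'&=\operatorname{Re}\big\langle(\p_rT-TG-G^*T)V+(T+T^*)LV,\,V\big\rangle\\
&\le-(c_0-C\delta)\|V\|^2+C\|LV\|\,\|V\| .
\end{align*}
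By (c), (F) and Plancherel's theorem,
\[
\mathcal Q(r_1)-\mathcal Q(r_0)\ge(c_0-C\delta)\big(\|V(r_0)\|^2+\|V(r_1)\|^2\big)-C\|\B V\|^2 .
\]
For small $\delta$, integration in $r$ gives \eqref{L2est}. By density it holds for $V\in H^1(\D)$.

If $V$ is only an $L^2$ solution, its mollifications $V^\epsilon$ in $y$ belong to $H^1(\D)$, and $\B V^\epsilon\to g$ in $L^2$. Friedrichs' commutator lemma for Lipschitz coefficients gives $LV^\epsilon\to F$ in $L^2$. Thus \eqref{L2est} holds for every $L^2$ solution, and uniqueness follows.

For existence, note that $-L^*=\p_r+\sum_k\A_k^t\p_k+\sum_k(\p_k\A_k^t)$, where the last term is $O(\delta)$. The argument above, with $-S^{-1}$ in place of $S$, gives
\[
\|\Phi\|_{L^2(\D)}+\sum_i\|\Phi(r_i)\|_{L^2}\le C\|L^*\Phi\|_{L^2(\D)}
\]
for all $\Phi\in C_c^\infty(\overline\D)$ such that $\Phi(r_i)$ takes values in $\N_i^\perp$, $i=0,1$. The components of $\B$ are linearly independent, so we can choose boundary values $v^0,v^1\in L^2(\R^2)$ at $r_0,r_1$ which $\B$ maps to $g$. By the Hahn--Banach and Riesz theorems there is $V\in L^2(\D)$ with
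\[
\langle V,L^*\Phi\rangle_{L^2(\D)}=\langle F,\Phi\rangle_{L^2(\D)}-\langle v^1,\Phi(r_1)\rangle+\langle v^0,\Phi(r_0)\rangle
\]
for all such $\Phi$. Hence $LV=F$. Green's formula then shows that $V(r_i)-v^i$ takes values in $\N_i$, that is, $\B V=g$.
\end{proof}

To localize, let $R\ge1$, $\chi_j(y)=\chi(y/R-j)$ and $V^j=\chi_jV$ for $j\in\Z^2$. Write $i\sim j$ if $|i-j|_\infty\le1$. Then $\widetilde\chi_j=\sum_{i\sim j}\chi_i$ equals $1$ on the support of $\chi_j$, and \eqref{lin} implies
\begin{equation}\label{loc}
LV^j=\chi_jF+\Gamma_j\sum_{i\sim j}V^i,\qquad \B V^j=\chi_jg,\qquad \Gamma_j=\sum_k(\p_k\chi_j)\A_k .
\end{equation}
Here $|\Gamma_j|\le C/R$. For fixed $R$, the norm $\sup_j\|V^j\|_{H^s(\D)}$ is equivalent to $\|V\|_s$, and likewise on the boundary.

\begin{lemma}\label{ul}
If $\|\widetilde V\|_{W^{1,\infty}}\le\delta_1$ and $\|F\|_0+|g|_0<\infty$, then \eqref{lin} has a unique solution with $\|V\|_0<\infty$, and $[V]_0\le C(\|F\|_0+|g|_0)$.
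\end{lemma}

\begin{proof}
Let $V$ be a solution with $\|V\|_0<\infty$. Apply \eqref{L2est} to \eqref{loc} and take the supremum over $j$. The term containing $\Gamma_j$ contributes at most $CR^{-1}\sup_j\|V^j\|_{L^2}$, and it is absorbed for a large fixed $R$. This proves the estimate and uniqueness. For existence, cut off $F$ and $g$ outside $|y|\le n$ and use Lemma \ref{L2}. The solutions are bounded in $[\,\cdot\,]_0$, and a local weak limit as $n\to\infty$ solves \eqref{lin}.
\end{proof}

By uniqueness, $V$ is real if the data are real, and it inherits every translation invariance common to $\widetilde V,F,g$.

For the rest of this section, \emph{either $s>5/2$, or $s>2$ and $\widetilde V,g,V$ are helical with one common step}. In both cases there is $\alpha'>0$ with
\begin{equation}\label{emb}
\|V\|_{C^{1,\alpha'}(\overline\D)}\le C\|V\|_s .
\end{equation}
In the helical case, a rotation of the $y$-plane makes $V$ a function of $r$ and one other variable. So \eqref{emb} is then the two-dimensional Sobolev embedding, and its constant does not depend on $\sigma$.

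Let $\Lambda=(1-\Delta_y)^{1/2}$. For $t>0$ we use the Kato--Ponce inequalities \cite{KP}
\begin{align}
\|[\Lambda^t,\phi]v\|_{L^2(\R^2)}&\le C\big(\|\nabla\phi\|_{L^\infty}\|v\|_{H^{t-1}}+\|\phi\|_{H^t}\|v\|_{L^\infty}\big),\label{KP1}\\
\|\phi v\|_{H^t}&\le C\big(\|\phi\|_{L^\infty}\|v\|_{H^t}+\|\phi\|_{H^t}\|v\|_{L^\infty}\big).\label{KP2}
\end{align}
We also use Moser's inequality $\|\Phi(r,v)\|_{H^t}\le C(\|v\|_{L^\infty})\|v\|_{H^t}$ for smooth $\Phi$ with $\Phi(r,0)=0$, see \cite{Tay}. This inequality and \eqref{KP2} hold on $\R^2$ and, by extension, on $\D$.

\begin{lemma}\label{Hs}
There are $\delta_2,C>0$ such that, if $\|\widetilde V\|_s\le\delta_2$, $F=0$ and $|g|_s<\infty$, the solution in Lemma \ref{ul} satisfies $[V]_s\le C|g|_s$.
\end{lemma}

\begin{proof}
Let $\delta=\|\widetilde V\|_s$. In Steps 1--3 we assume that $\widetilde V$ and $g$ are smooth, with all derivatives bounded.

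\emph{Step 1: regularity.} Fix an integer $N\ge s+1$. We show by induction that $\sup_j\|V^j\|_{L^2H^q}<\infty$ for $q\le N$. The case $q=0$ is known. Assume the claim for $q-1$, and let $J=(1-\epsilon^2\Delta_y)^{-1}$ with $0<\epsilon\le1$. In this step $C'$ denotes constants which may depend on $R$ and on higher norms of $\widetilde V$ and $g$, but not on $\epsilon$ or $j$.

The operator $\epsilon^2J:H^{q-2}\to H^q$ has norm at most $1$, and
\[
[J,\phi]v=\epsilon^2J\big(2\operatorname{div}(\nabla\phi\,Jv)-(\Delta\phi)Jv\big).
\]
Consequently, for each $r$,
\begin{align*}
\|[J,\A_k]\p_kv\|_{H^q}&\le C\delta\|Jv\|_{H^q}+C'\|v\|_{H^{q-1}},\\
\|J(\Gamma_jv)\|_{H^q}&\le CR^{-1}\|Jv\|_{H^q}+C'\|v\|_{H^{q-1}} .
\end{align*}
By Leibniz' rule, $\|[\p_y^\iota,\A_k]\p_kJv\|_{L^2}$ satisfies the first of these bounds for every multi-index $|\iota|\le q$. From \eqref{loc},
\[
L(JV^j)=\sum_{i\sim j}J(\Gamma_jV^i)-\sum_k[J,\A_k]\p_kV^j .
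\]
Applying \eqref{L2est} to $\p_y^\iota JV^j$ for $|\iota|\le q$, we obtain
\[
\sup_j\|JV^j\|_{L^2H^q}\le C(\delta+R^{-1})\sup_j\|JV^j\|_{L^2H^q}+C' .
\]
The left side is finite by the induction hypothesis. For $R$ large and $\delta$ small, depending on $N$, it is at most $2C'$. Letting $\epsilon\to0$ completes the induction. The equation then gives the radial derivatives, so $\|V\|_N<\infty$.

\emph{Step 2: tangential derivatives.} Let $L_j$ be the operator $L$ with $\widetilde\chi_j\widetilde V$ in place of $\widetilde V$, so that $L_jV^j=LV^j$. Put $\phi_{kj}=\A_k(r,\bar W+\widetilde\chi_j\widetilde V)-\A_k(r,\bar W)$. By \eqref{emb} and Moser's inequality,
\[
\|\phi_{kj}\|_{H^s(\D)}+\|\phi_{kj}\|_{W^{1,\infty}}\le C_R\delta .
\]
We have
\begin{align*}
L_j\Lambda^sV^j={}&\sum_k\sum_{i\sim j}\A_k(r,\bar W)\Lambda^s\big((\p_k\chi_j)V^i\big)\\
&+\sum_k\Big\{\Lambda^s\big(\phi_{kj}(\p_k\chi_j)V\big)-[\Lambda^s,\phi_{kj}]\p_kV^j\Big\}.
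\end{align*}
The $L^2(\D)$ norm of the first line on the right is at most $CR^{-1}\sup_i\|V^i\|_{L^2H^s}$, with $C$ independent of $R$. For the second line we use \eqref{KP1} and \eqref{KP2} at each $r$, and then \eqref{emb}. Its norm is at most
\[
C_R\delta(\|V\|_s+\|V\|_{W^{1,\infty}})\le C_R\delta\|V\|_s .
\]
Apply \eqref{L2est} for $L_j$, take the supremum over $j$, and fix $R$ large. This gives
\begin{equation}\label{tang}
\sup_j\|V^j\|_{L^2H^s}+|V(r_0)|_s+|V(r_1)|_s\le C|g|_s+C\delta\|V\|_s .
\end{equation}

\emph{Step 3: radial derivatives.} The equation, \eqref{KP2} and \eqref{emb} give
\[
\|\p_rV\|_{s-1}\le C\|\nabla_yV\|_{s-1}+C\delta\|V\|_s .
\]
For every $\epsilon>0$ we also have
\[
\|\nabla_yv\|_{H^{s-1}(\D)}\le\epsilon\|v\|_{H^s(\D)}+C_\epsilon\|v\|_{L^2H^s}.
\]
To see this, extend $v$ by a higher order reflection in $r$ and apply Young's inequality to the Fourier weights. Using this for $v=V^j$, we find
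\[
\|V\|_s\le C\big(\|V\|_0+\|\nabla_{r,y}V\|_{s-1}\big)\le C(\epsilon+\delta)\|V\|_s+C_\epsilon\sup_j\|V^j\|_{L^2H^s}.
\]
Choose first $\epsilon$ and then $\delta_2$ small. Together with \eqref{tang}, this proves $[V]_s\le C|g|_s$.

\emph{Step 4: general coefficients and data.} Extend $\widetilde V$ by reflection in $r$, and mollify $\widetilde V$ and $g$. This preserves helical symmetry and increases the norms at most by a fixed factor. After decreasing $\delta_2$, the corresponding solutions satisfy the estimate uniformly. By \eqref{emb}, a subsequence converges in $C^1_{loc}(\overline\D)$. The limit is $V$ by uniqueness, and the estimate follows by weak lower semicontinuity.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{main}]
For $\delta\le\delta_2$, let $\mathcal X_\delta$ be the set of real $\widetilde V$ with $[\widetilde V]_s\le\delta$ which have all the translation invariances of $g$. These include $2\pi$-periodicity in $\theta$, and helical symmetry when $g$ is helical. By local weak compactness, $\mathcal X_\delta$ is complete for the metric given by $[\,\cdot\,]_0$.

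For $\widetilde V\in\mathcal X_\delta$, let $V=\mathcal T\widetilde V$ solve \eqref{lin} with $F=0$ and boundary data $g-(\Psi_2(\widetilde V(r_0)),0,0,0,0)$. Lemma \ref{Hs}, \eqref{KP2} and Moser's inequality give
\[
[V]_s\le C_*(|g|_s+\delta^2).
\]
Take $\delta=2C_*|g|_s$. If $\ve_0$ is small, $\mathcal T$ maps $\mathcal X_\delta$ into itself.

Let $V'=\mathcal T\widetilde V'$ be a second image. With $L$ built from $\widetilde V$,
\[
L(V-V')=\sum_k\big(\A_k(r,\bar W+\widetilde V')-\A_k(r,\bar W+\widetilde V)\big)\p_kV' .
\]
Lemma \ref{ul} therefore gives
\begin{equation}\label{contr}
[V-V']_0\le C\big(\|\nabla V'\|_{L^\infty}+\|\widetilde V\|_{L^\infty}+\|\widetilde V'\|_{L^\infty}\big)[\widetilde V-\widetilde V']_0 .
\end{equation}
By \eqref{emb}, $\mathcal T$ is a contraction for small $\ve_0$. Its fixed point is a $C^1$ solution of \eqref{sys}. Lemma \ref{equiv} and Moser's inequality then give a solution of \eqref{cyl}, \eqref{bc} satisfying \eqref{est}.

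Inequality \eqref{contr} also applies to any two solutions of \eqref{sys} which are small in $W^{1,\infty}$, with $\widetilde V=V$ and $\widetilde V'=V'$. This proves uniqueness for small $\delta_0$. We decrease $\ve_0$ so that the constructed solution lies in this class.

Finally, $\||{\bf M}|^2-|\bar{\bf M}|^2\|_{C^1}\le C|g|_s$ and $(|\bar{\bf M}|^2)'<0$. The statement on the sonic points follows from \eqref{bg2} and the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hel}]
The function $\Psi=U_1$ satisfies \eqref{cone}, since $l_2=l_3=0$ and $\tau_2\ne0$. The conditions \eqref{hbc} are \eqref{bc} with
\[
g=\ve\big(q_1,\ r_1^{-1}(q_c+\tfrac\sigma{2\pi}q_3),\ q_3,\ \widetilde A_1,\ \widetilde B_1\big).
\]
Since $C^{2,\alpha}(\mathbb T_\sigma)\subset H^s(\mathbb T_\sigma)$ for $s<2+\alpha$, the helical case of Theorem \ref{main} applies.
\end{proof}

\section{Sharpness of the boundary conditions and of the critical step}

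This section contains the proof of Theorem \ref{sharp}. All coefficients are evaluated at the background flow, and we omit their bars.

\subsection{Reduction to single modes}
Suppose that, along a sequence $\ve\to0$, there are solutions $V^\ve$ with data $\ve g$ and $\|V^\ve\|_{W^{1,\infty}}=O(\ve)$. A subsequence of $V^\ve/\ve$ converges locally uniformly to a bounded Lipschitz solution $V$ of
\[
\p_rV+\sum_k\A_k(r,\bar W)\p_kV=0,
\]
which satisfies the linearized boundary conditions with data $g$.

Let $\xi=n\omega$, where $n\geq1$ and $|\omega|=1$. The averages
\[
\frac1{4R^2}\int_{[-R,R]^2}e^{-i\xi\cdot y'}V(r,y+y')\,dy'
\]
solve the same linear system. Along a sequence $R\to\infty$ they converge locally uniformly to a function of the form $e^{i\xi\cdot y}\widehat V(r)$. A datum $\cos(\xi\cdot y)$ becomes $\frac12e^{i\xi\cdot y}$ in this limit. Our norms are translation invariant and lower semicontinuous. Hence any bound for $V^\ve/\ve$ in $W^{1,\infty}$, in $\|\cdot\|_s$ or in $C^t$ passes to $e^{i\xi\cdot y}\widehat V$. We note that
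\begin{equation}\label{modes}
n^s\|\widehat V\|_{L^2(r_0,r_1)}\le C\|e^{i\xi\cdot y}\widehat V\|_s,\qquad n^t\max|\widehat V|\le C\|e^{i\xi\cdot y}\widehat V\|_{C^t},\qquad |\cos(\xi\cdot y)|_s\le Cn^s .
\end{equation}

Let $(X,Y)$ be the coordinates of $\widehat V$ with respect to $\omega$. By Lemma \ref{block}, $Y'+in\lambda Y=0$. In all cases below, each component of $Y$ vanishes at one endpoint, so $Y\equiv0$. Then $X'+inPX=0$, whose solutions are
\begin{equation}\label{Xuv}
(X_1,X_2)=\exp\Big(i\int_{r_0}^rf(r',\xi)\,dr'\Big)\Big(\frac{iv}n,\ u\Big),
\end{equation}
where
\begin{equation}\label{ode}
u'=-a(r)v,\qquad v'=b(r,\xi)u .
\end{equation}
Let $(u_\xi,v_\xi)$ be the real solution of \eqref{ode} with $u_\xi(r_1)=0$ and $v_\xi(r_1)=1$. If $X_2(r_1)=0$, then $(u,v)$ is a complex multiple of it. Since $Eb=Ka$, the function $\mathcal E=Ev_\xi^2+K(r,\xi)u_\xi^2$ satisfies
\begin{equation}\label{Emono}
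\mathcal E'=E'v_\xi^2+\p_rK(r,\xi)\,u_\xi^2\le0 .
\end{equation}

The set $\mathcal H=\{\xi:K(r_0,\xi)>0\}$ consists of two opposite open sectors, each bounded by two linearly independent rays. For $\xi\in\mathcal H$, the function $K(\cdot,\xi)$ has exactly one zero $r_*(\xi)\in(r_0,r_c]$, and this zero is simple. The next lemma provides resonant frequencies which respect the periodicity in $\theta$.

\begin{lemma}\label{res}
Let $\mathcal O=-\mathcal O\subset\mathcal H$ be a nonempty open cone. There is a sequence of $\xi\in\Z\times\R$ with $|\xi|\to\infty$, whose directions stay in a compact subset of $\mathcal O$, such that $u_\xi(r_0)=0$. The same is true with $v_\xi(r_0)=0$ instead.
\end{lemma}

\begin{proof}
Let $\Theta(\xi)=\int_{r_0}^{r_1}(a\max\{b,0\})^{1/2}dr$. This function is continuous and positively homogeneous of degree one. It is positive in $\mathcal H$ and vanishes on $\p\mathcal H$. For $\xi\in\mathcal H$ write $ab=(r_*-r)\Phi(r,\xi)$. By Proposition \ref{mono}, $r_*$ and $\Phi>0$ are analytic. Hence
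\[
\Theta(\xi)=2(r_*-r_0)^{3/2}\int_0^1x^2\,\Phi\big(r_*-(r_*-r_0)x^2,\xi\big)^{1/2}dx
\]
is analytic in $\mathcal H$.

Choose an open interval of numbers $x$ with $(1,x)\in\mathcal O$. If $\Theta(1,x)$ were constant on it, $\Theta$ would be a positive multiple of $\xi_1$ on a whole sector of $\mathcal H$. Then $\xi_1$ would vanish on both boundary rays, which is impossible. So the interval contains $x'<x''$ with $\Theta(1,x')\ne\Theta(1,x'')$.

Introduce the Pr\"ufer angle by $(u_\xi,v_\xi)=\varrho(\sin\varphi,\cos\varphi)$, with $\varrho>0$ and $\varphi(r_1,\xi)=0$. It is continuous in $\xi$, and $\p_r\varphi=-a<0$ at the zeros of $u_\xi$. Thus $\varphi(r_0,\xi)/\pi$ differs by at most $1$ from the number of zeros of $u_\xi$ in $[r_0,r_1)$. For fixed $\xi$, Sturm's comparison theorem on the intervals of a fine partition shows that $u_{j\xi}$ has $j\Theta(\xi)/\pi+o(j)$ zeros as $j\to\infty$. Hence, for every large integer $j$, the values $\varphi(r_0,(j,jx))$ with $x\in[x',x'']$ cover an interval of length greater than $\pi$. This interval contains a zero of the sine and a zero of the cosine.
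\end{proof}

\subsection{Proof of Theorem \ref{sharp}(i)}
Suppose that $\ve_0$ and $C$ exist. Take $g=(\cos(\xi\cdot y),0,0,0,0)$ with $\xi=n\omega\in\Z\times\R$. The reduction above, \eqref{modes} and \eqref{linbc} give a solution \eqref{Xuv} with
\begin{equation}\label{contra}
X_2(r_1)=0,\qquad l_1a(r_0)X_1(r_0)+\tau(\omega)X_2(r_0)=\tfrac12,\qquad\|X\|_{L^2(r_0,r_1)}\le C,
\end{equation}
where $C$ is independent of $\xi$.

If $l_1=0$, use Lemma \ref{res} to choose $\xi$ with $u_\xi(r_0)=0$. Then $X_2(r_0)=0$, which contradicts \eqref{contra}.

Otherwise the second condition in \eqref{cone} fails. Fix $\epsilon>0$. By Lemmas \ref{conelem} and \ref{res}, there is a sequence of $\xi=n\omega$ with $n\to\infty$ such that
\[
v_\xi(r_0)=0,\qquad\tau(\omega)^2<\epsilon\mu,\qquad\text{where }\mu:=K(r_0,\omega),
\]
and $\mu$ stays bounded away from zero along the sequence. Then $X_1(r_0)=0$, and \eqref{contra} gives $|X_2(r_0)|^2\ge1/(4\epsilon\mu)$.

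We transfer this bound to the interior, with constants independent of $\epsilon,\mu,n$. On $I=[r_0,r_0+c_0\mu]$ we have $\mu/2\le K(r,\omega)\le\mu$, so \eqref{Emono} gives $|\mathcal E'|\le C\mathcal E/\mu$. Therefore $\mathcal E$ is comparable on $I$ to $\mathcal E(r_0)=n^2\mu\,u_\xi(r_0)^2$. In particular, $|u_\xi v_\xi|\le Cn\,u_\xi(r_0)^2$ on $I$. Integrating the identity
\[
(u_\xi v_\xi)'=\frac\rho r\big(2n^2K(r,\omega)u_\xi^2-\mathcal E\big)
\]
over $I$, we obtain
\[
n^2\mu\int_Iu_\xi^2\,dr\ge(c_0n^2\mu^2-Cn)\,u_\xi(r_0)^2 .
\]
For large $n$ it follows that $\|X_2\|_{L^2}^2\ge c_0\mu|X_2(r_0)|^2\ge c_0/(4\epsilon)$. Since $\epsilon$ is arbitrary, this contradicts \eqref{contra}. \qed

\subsection{Proof of Theorem \ref{sharp}(ii)}
Suppose that $\ve_0$ and $C$ exist. By Lemma \ref{res}, choose $\xi=n\omega\in\mathcal H\cap(\Z\times\R)$ with $n$ large and $u_\xi(r_0)=0$. Take $(r_0g_2,g_3)=\omega\cos(\xi\cdot y)$ and $g_4=g_5=0$. Then $Y(r_0)=0$, and we obtain a solution $(u,v)$ of \eqref{ode} with
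\[
u(r_0)=\tfrac12,\qquad |u(r_1)|\le Cn^s .
\]
The Wronskian $uv_\xi-vu_\xi$ is constant, so $u(r_1)=\frac12v_\xi(r_0)$.

On $[r_*,r_1]$ we have $b\le0$. By \eqref{ode}, $u_\xi$ and $v_\xi$ are nonnegative there and increase as $r$ decreases. Fix $r_2\in(r_c,r_1)$. On $[r_2,r_1]$ we have $a\ge c_0$ and $b(r,\xi)\le-c_0n^2$. Comparison with the constant coefficient system gives
\[
v_\xi(r_*)\ge v_\xi(r_2)\ge\cosh\big(c_0n(r_1-r_2)\big).
\]
By \eqref{Emono},
\[
E(r_0)v_\xi(r_0)^2=\mathcal E(r_0)\ge\mathcal E(r_*)=E(r_*)v_\xi(r_*)^2 .
\]
Thus $|u(r_1)|$ grows exponentially in $n$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{sharp}(iii)}
Let $\xi^0=(1,2\pi/\sigma)$, so that $\xi^0\cdot y=2\pi\eta/\sigma$, and let $\omega=\xi^0/|\xi^0|$. Since $\kappa_3=0$,
\[
K(r_0,\xi^0)=4\pi^2r_0^2(\sigma_*^{-2}-\sigma^{-2})>0 .
\]
So there is a turning point $r_*=r_*(\omega)$ inside $(r_0,r_1)$. We claim that, for large $n$, every solution \eqref{Xuv} with $\xi=n\omega$ and $X_2(r_1)=0$ satisfies
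\begin{equation}\label{airy}
\max_{[r_0,r_1]}|X_2|\ge c_0n^{1/6}|X(r_0)| .
\end{equation}
This is the classical Airy amplification at a simple turning point, cf.\ \cite{Olv}. We include a short proof.

We may assume that $u$ is real. On $[r_0,r_*)$, with $b=b(r,\omega)$, make the Liouville transformation
\[
x=\int_{r_0}^r\sqrt{ab}\,dr',\qquad h=(b/a)^{1/4},\qquad\psi=hu .
\]
Then $\psi_{xx}+(n^2-h_{xx}/h)\psi=0$. Put $d=r_*-r$. Since the zero of $b$ is simple, $h$ is comparable to $d^{1/4}$, $dx/dr$ is comparable to $d^{1/2}$, and $|h_{xx}/h|\le Cd^{-3}$. The function $\mathcal F=n^2\psi^2+\psi_x^2$ therefore satisfies
\[
|\p_r\mathcal F|\le Cn^{-1}d^{-5/2}\mathcal F .
\]
By Gronwall's inequality, for $d\ge n^{-2/3}$ and large $n$,
\[
\mathcal F\ge c_0\mathcal F(r_0)\ge c_0n^2|X(r_0)|^2 .
\]
The interval $I=\{n^{-2/3}\le d\le2n^{-2/3}\}$ has $x$-length comparable to $1/n$. By the mean value theorem, it contains a point where $|\psi_x|\le Cn\max_I|\psi|$. Evaluating $\mathcal F$ at this point gives $\max_I|\psi|\ge c_0|X(r_0)|$. Since $h\le Cn^{-1/6}$ on $I$, \eqref{airy} follows.

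Now take the lacunary series
\[
q_1(\eta)=\sum_{j\ge1}2^{-j(2+\alpha)}\cos\big(2^j\cdot2\pi\eta/\sigma\big),
\]
which belongs to $C^{2,\alpha}(\mathbb T_\sigma)$. Suppose that $\ve^{-1}\|\U^\ve-\bar\U\|_{C^t}$ is bounded along a sequence $\ve\to0$. Apply the reduction to single modes with $\xi=2^j\xi^0=n\omega$. The conditions on $r=r_1$ give $Y=0$ and $X_2(r_1)=0$. The condition on $r=r_0$ gives $|X(r_0)|\ge c_0n^{-2-\alpha}$. By \eqref{airy} and \eqref{modes},
\[
c_0n^{1/6-2-\alpha}\le\max|X_2|\le Cn^{-t}
\]
for all large $j$. Hence $t\le2+\alpha-\frac16$, and the proof is complete. \qed

\end{document}
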